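\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{nolistsep}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\deq}{\coloneqq}
\newcommand{\sm}{\setminus}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\littleo}{\mathrm{o}}
\let\phi\varphi
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Unavoidable trees in digraphs of given chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mycroft and Naia proved that almost all labelled oriented trees on $n$ vertices are contained in every tournament on $n$ vertices. We prove that almost all of them are contained in every digraph of chromatic number $n$. This is best possible, and shows that the Gallai--Hasse--Roy--Vitaver theorem remains true when the directed path is replaced by a typical oriented tree. More precisely, for an absolute constant $c>0$ and almost all such trees $T$, every digraph with no copy of $T$ satisfies $\chi\le(1-c)(n-1)+c\omega$. We also show that the least chromatic number which forces a typical $T$ in connected digraphs with at least $n$ vertices is $n-(1+\littleo(1))\log n/\log\log n$.
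\end{abstract}

\section{Introduction}\label{s:intro}

An oriented tree on $n$ vertices is called \emph{unavoidable} if it appears in all tournaments of order $n$. Directed paths have this property by a theorem of R\'edei~\cite{Redei}, and so do all oriented paths on at least eight vertices, by work of Thomason~\cite{Thomason} and of Havet and Thomass\'e~\cite{HT}. Other trees may need as many as $2n-2$ vertices. Sumner conjectured that no tree needs more, which K\"uhn, Mycroft and Osthus~\cite{KMO} confirmed for large $n$; see~\cite{BM1,BM2,LG} for later refinements. A typical tree, however, behaves like a path, as Bender and Wormald~\cite{BW} had conjectured.

\begin{theorem}[Mycroft and Naia~\cite{MN}]\label{t:MN}
A uniformly random labelled oriented tree on $n$ vertices is asymptotically almost surely unavoidable.
\end{theorem}

R\'edei's theorem depends on the host only through its chromatic number. Indeed, Gallai, Hasse, Roy and Vitaver (see~\cite{Stein2}) showed that every digraph $D$ with $\chi(D)\ge n$ contains a directed path on $n$ vertices. Here and below the chromatic number $\chi$, the clique number $\omega$ and connectedness refer to the underlying graph. For other trees this setting has proved much harder than that of tournaments, since the host may be arbitrarily large and sparse. Addario-Berry, Havet and Thomass\'e~\cite{AHT} showed that chromatic number $n$ suffices for paths with two blocks on $n\ge4$ vertices. Burr~\cite{Burr} conjectured in 1980 that chromatic number $2n-2$ forces every oriented tree on $n$ vertices, and proved that $(n-1)^2$ does. This bound was roughly halved in~\cite{AHLRT}, reduced to $O(n^{3/2})$ by Bessy, Gon\c{c}alves and Reinald~\cite{BGR}, and recently reduced to $O(n\log n)$ by Fan, Lu and Chen~\cite{FLC}. Santos, Stein and Williams~\cite{SSW} obtained $(2+\littleo(1))n$ for antidirected trees of bounded degree.

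Naia (see~\cite{Stein1}) made the stronger conjecture that tournaments are the worst hosts for each individual tree $T$: the least chromatic number which forces $T$ should equal the least order of a tournament which forces $T$. Our main result verifies this conjecture for almost all trees.

\begin{theorem}\label{t:main}
Let $T$ be a uniformly random labelled oriented tree on $n$ vertices. Then asymptotically almost surely every digraph of chromatic number at least $n$ contains a copy of $T$.
\end{theorem}

A tournament on $n-1$ vertices shows that $n$ cannot be lowered. Theorem~\ref{t:main} contains Theorem~\ref{t:MN}, which we do not use in the proof. It also gives an oriented form of Chv\'atal's theorem~\cite{Chvatal} on tree--clique Ramsey numbers: for almost all $T$ and every $m$, each digraph on more than $(n-1)(m-1)$ vertices contains either $T$ or an independent set of size $m$. Disjoint tournaments of order $n-1$ show that this too is exact.

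We strengthen Theorem~\ref{t:main} in two ways. First, a digraph which omits $T$ can have chromatic number close to $n$ only if it contains a tournament of order close to $n$. The precise statement has the form of Reed's theorem on graph colouring (Theorem~\ref{t:reed} below), with the bound on the maximum degree replaced by the absence of a single oriented tree.

\begin{theorem}\label{t:clique}
There exists $c>0$ such that if $T$ is a uniformly random labelled oriented tree on $n$ vertices, then asymptotically almost surely every digraph $D$ with no copy of $T$ satisfies $\chi(D)\le n-1$ and
\[
\chi(D)\le(1-c)(n-1)+c\,\omega(D).
\]
\end{theorem}

In particular, an $(n-1)$-chromatic digraph which omits $T$ contains a tournament on $n-1$ vertices. Such a tournament omits $T$ merely because it is too small. Our second strengthening determines the threshold once this obstruction is excluded.

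\begin{theorem}\label{t:connected}
Fix $0<\zeta<1$ and let $T$ be a uniformly random labelled oriented tree on $n$ vertices. Then asymptotically almost surely every connected digraph $D$ on at least $n$ vertices with
\[
\chi(D)\ge n-(1-\zeta)\frac{\log n}{\log\log n}
\]
contains a copy of $T$. Asymptotically almost surely this fails with $1+\zeta$ in place of $1-\zeta$.
\end{theorem}

\subsection{Proof outline for Theorem~\ref{t:main}}

Suppose that $G$ is an oriented graph with no copy of $T$. Most of the work goes into a stability result (Lemma~\ref{l:stability}): unless $G$ contains a tournament on nearly $n$ vertices, it can be coloured with $(1-\kappa)n$ colours. We take a maximal family of disjoint transitive tournaments of large constant order, write $Q$ for their union and $W$ for the remaining vertices, and treat these two sets by different methods.

\medskip\noindent{\bf Bounded clique number.}
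In $W$ we strip $T$ one layer at a time. For a layer of $q$ out-leaves we delete a `reserve', which is a set that supplies every other vertex with $q$ outneighbours. In general a reserve costs about $2q$ colours, matching the factor two in Burr's conjecture. Since $W$ has bounded clique number, it costs only about $q$ colours here. Moreover, two suitably chosen reserves can share their colours, and this saves a linear number of colours overall.

\medskip\noindent{\bf Unions of transitive tournaments.}
Almost all of $T$ consists of small pendant subtrees, each hanging from a path that contains every pattern of two consecutive edges twice. These paths let us enter a transitive tournament whichever way the available edges point. Consequently, a vertex with many neighbours of degree at least $d$ in $Q$ can send such subtrees into $Q$ until about $d$ vertices have been used. So we may assume that degrees within $Q$ are at most about $n$, and Reed's theorem then colours $Q$.

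The two colourings must use the same colours. We colour $Q$ so that a vertex of degree $d$ has colour at most $d+1$. The reserves for the subtrees which come after the first $d$ vertices receive colours slightly above $d$. These reserves consist of vertices that cannot send those subtrees into $Q$, and such vertices have few neighbours in $Q$ with colour above $d$. So there are few conflicts.

\medskip\noindent{\bf Large tournaments.}
By the stability result, an $n$-critical counterexample contains a tournament of order $n-t$, where $t$ is a small multiple of $n$. Criticality gives a matching of size $t$ leaving this tournament, and we find a spanning copy of $T$ in the resulting graph on $n$ vertices.

\subsection{Structure of this paper}

Section~\ref{s:notation} contains our notation, the properties of trees that we need, and the results that we quote. Section~\ref{s:reserves} treats hosts of bounded clique number, and Section~\ref{s:tiles} treats unions of transitive tournaments and proves the stability result. Section~\ref{s:large} deals with large tournaments. In Section~\ref{s:proofs} we check that random trees have the required properties and deduce the three theorems. We close with some questions in Section~\ref{s:conclusion}.

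\section{Notation and auxiliary results}\label{s:notation}

All digraphs are finite and loopless. Deleting one edge from each directed 2-cycle does not change the underlying graph, so it suffices to consider oriented graphs. For $\sigma\in\{+,-\}$, a \emph{$\sigma$-neighbour} is an outneighbour if $\sigma=+$ and an inneighbour if $\sigma=-$. The words `neighbour' and `degree' on their own refer to the underlying graph. For $X\subseteq V(G)$ we abbreviate $\chi(G[X])$ to $\chi(X)$. A graph is \emph{$k$-critical} if it has chromatic number $k$ and deleting any vertex lowers this; such a graph has minimum degree at least $k-1$. We write $x\ll y$ to mean that $x$ is sufficiently small in terms of $y$. Logarithms are natural, and we ignore rounding where it does not matter.

\subsection{Rooted trees}

Let $T$ be a rooted oriented tree. A \emph{rooted subtree} is a subtree containing the root. A non-root vertex has \emph{sign} $\sigma$ if it is a $\sigma$-neighbour of its parent. The \emph{height} of a vertex is its greatest distance to a descendant, and the height of $T$ is that of its root. The \emph{branch} at a non-root vertex $v$ consists of $v$ and all its descendants. Its \emph{type} is its isomorphism class as a tree rooted at $v$ in which every vertex, including $v$, carries its sign. Any two branches are nested or disjoint, so distinct branches of the same type are disjoint.

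We use two special kinds of branch. Let $r$ be the absolute constant fixed after Lemma~\ref{l:reserve}. A \emph{double broom} consists of a path $z_0z_1z_2z_3$ rooted at $z_0$, whose vertices have signs $+,+,-,+$ respectively, together with $r$ leaves of sign $-$ at $z_0$ (the \emph{in-leaves}) and $r$ leaves of sign $+$ at $z_3$ (the \emph{out-leaves}). Next, let
\[
(\sigma_1,\dots,\sigma_9)\deq(+,+,-,-,+,+,-,-,+).
\]
The branch at $x_1$ is a \emph{limb} if it contains a path $x_1\dots x_9$ in which each $x_i$ has sign $\sigma_i$, and $x_{i+1}$ is the only child of $x_i$ for $1\le i\le8$. We write $x_0$ for the parent of $x_1$. For $0\le i\le7$ put $\pi_i\deq(\sigma_{i+1},\sigma_{i+2})$. Observe that each of the lists $\pi_0,\dots,\pi_3$ and $\pi_4,\dots,\pi_7$ contains all four elements of $\{+,-\}^2$.

\begin{definition}\label{d:trees}
Let $T$ be a rooted oriented tree on $n$ vertices.
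\begin{enumerate}[label=(\roman*)]
\item $T$ is \emph{$\beta$-varied} if $\Delta(T)\le\log n$, its height is at most $n/(\log n)^3$, and it has at least $\beta n$ branches of each type with at most $2r+4$ vertices.
\item $T$ is \emph{$(\eps,h,\delta,b)$-divisible} if at most $\eps n$ of its vertices have height at least $h$, and it has a family of at most $\delta n$ disjoint limbs, each of order at most $b$, covering all but at most $\eps n$ vertices.
\end{enumerate}
\end{definition}

\subsection{Results on colourings and tournaments}

We use Chernoff's bound and the Lov\'asz local lemma in their standard forms~\cite{AS}, and the following two colouring theorems.

\begin{theorem}[Reed~\cite{Reed}]\label{t:reed}
There exists $0<\rho<1$ such that every graph $G$ satisfies $\chi(G)\le\lceil(1-\rho)(\Delta(G)+1)+\rho\,\omega(G)\rceil$.
\end{theorem}

\begin{theorem}[Johansson; see Molloy~\cite{Molloy}]\label{t:johansson}
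Suppose that $1/\Delta\ll\eps,1/w$. Every graph with maximum degree at most $\Delta$ and clique number at most $w$ has list chromatic number at most $\eps\Delta$.
\end{theorem}

We also need the following results on tournaments.

\begin{theorem}[Mycroft and Naia, {\cite[Theorem~1.7]{MN}}]\label{t:approx}
Suppose that $1/n\ll\alpha,1/C$. Every tournament of order at least $(1+\alpha)n$ contains every oriented tree on $n$ vertices with maximum degree at most $(\log n)^C$.
\end{theorem}

\begin{theorem}\label{t:paths}
Let $P$ be an antidirected path on nine vertices.
\begin{enumerate}[label=(\alph*)]
\item For any two vertices of a tournament of order ten, there is a copy of $P$ starting at one of them.
\item Every tournament of order nine contains $P$.
\end{enumerate}
\end{theorem}

Part (a) is a special case of~\cite[Theorem~1]{Thomason}, and part (b) is a special case of the main theorem of~\cite{HT}.

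\section{Hosts of bounded clique number}\label{s:reserves}

An oriented graph with maximum outdegree $d$ has at most $d|X|$ edges inside each vertex set $X$, so it is $(2d+1)$-colourable. If its clique number is bounded then the factor two disappears, however large the indegrees are.

\begin{lemma}\label{l:list}
Suppose that $1/d\ll\eps,1/w$, where $\eps\le1$. If $G$ is an oriented graph with $\omega(G)\le w$ and maximum outdegree at most $d$, then $G$ can be coloured from any lists of size at least $(1+\eps)d$.
\end{lemma}

\begin{proof}
We use induction on $|G|$. Let $S$ initially consist of the vertices of degree more than $6d/\eps$, of which there are at most $\eps|G|/3$. As long as some vertex outside $S$ has more than $(1+\eps/2)d$ neighbours in $S$, add it to $S$. This process does not exhaust $V(G)$, since otherwise $G$ would have more than $(1+\eps/2)(1-\eps/3)d|G|\ge d|G|$ edges. Colour $G[S]$ by induction. Each vertex of $G-S$ still has at least $\eps d/2$ available colours, and $\Delta(G-S)\le6d/\eps$, so Theorem~\ref{t:johansson} completes the colouring.
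\end{proof}

\subsection{Reserves}

Given $n$, we call $U\subseteq V(G)$ a \emph{$(q,\sigma)$-reserve} of $G$ if every vertex of $G-U$ has either at least $q$ $\sigma$-neighbours in $U$, or at least $n$ $\sigma$-neighbours in $G$. Fan, Lu and Chen~\cite{FLC} used sets of this kind with $q=1$ to attach one leaf at a time. We need an asymptotically optimal version for large $q$. Choosing a reserve by rounding a fixed point is an idea used for tournaments by Liu and Gao~\cite{LG}. The additional difficulty here is that indegrees are unbounded, so the local lemma cannot be applied directly.

\begin{lemma}\label{l:reserve}
For every $0<\eps\le1/10$ there is an integer $k=k(\eps)\ge2$ such that the following holds whenever $1/n\ll\eps,1/w$. For any $q\ge(\log n)^2$ and any sign $\sigma$, every oriented graph $G$ has a $(q,\sigma)$-reserve $U$ with the following properties.
\begin{enumerate}[label=(\roman*)]
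\item Every vertex of $U$ has fewer than $n$ $\sigma$-neighbours in $G$.
\item $\chi(U)\le3q$.
\item If $\omega(G)\le w$, then for every $a\ge0$ we can colour $G[U]$ from any set of $(1+\eps)q+ka$ colours, even if up to $a$ colours are forbidden at each vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume that $\sigma=+$. Choose $k$ with $(k+1)^2/(k-1)^2\le1+\eps/2$, and put $q'\deq qk/(k-1)^2$ and $d\deq(1+1/k)q'$. Let $H$ be the subgraph induced by the vertices whose outdegree in $G$ is less than $n$. For $v\in V(H)$ let $\psi(v)$ be the sum of $(2n)^{-\ell}$ over all directed walks in $H$ ending at $v$, where $\ell\ge0$ is the length of the walk. There are at most $|H|n^\ell$ walks of length $\ell$, so the sum converges, and
\begin{equation}\label{e:psi}
\psi(v)=1+\frac1{2n}\sum_{u\in N_H^-(v)}\psi(u).
\end{equation}
Call $\lfloor\log_{2n}\psi(v)\rfloor$ the \emph{level} of $v$. By~\eqref{e:psi} the level decreases by at most one along any edge of $H$.

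We choose disjoint sets $A_1,\dots,A_k$ in turn. In round $i$ a vertex of $H$ is \emph{active} if it is not in $A_1\cup\dots\cup A_{i-1}$ and its level is not congruent to $i$ modulo $k$. We claim that there is a set $A_i$ of active vertices such that
\begin{enumerate}[label=(\alph*)]
\item each vertex of $A_i$ has at most $d$ outneighbours in $A_i$, and
\item each other active vertex has at least $(1-1/k)q'=q/(k-1)$ outneighbours in $A_i$.
\end{enumerate}
Divide the active vertices into \emph{blocks}, one for each run of $k-1$ consecutive permitted levels. Every edge between two blocks is directed towards the block with higher levels. Also, any $u$ and $v$ in the same block satisfy $\psi(u)\ge(2n)^{1-k}\psi(v)$, so by~\eqref{e:psi} each vertex has at most $(2n)^k$ inneighbours in its own block.

We process the blocks in decreasing order of level. Let $B$ be the current block, and for $v\in B$ let $c_v$ be the number of outneighbours of $v$ already placed in $A_i$. For $p\in[0,1]^B$ define $f_v(p)\deq c_v+\sum_{u\in N^+(v)\cap B}p_u$. By Brouwer's theorem, the map which replaces each $p_v$ by the point of $[0,1]$ nearest to $p_v+q'-f_v(p)$ has a fixed point $p$. At this point
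\[
f_v(p)\le q'\ \text{ if }p_v>0,\qquad\text{and}\qquad f_v(p)\ge q'\ \text{ if }p_v<1.
\]
Add each $v\in B$ to $A_i$ independently with probability $p_v$. Say that $v$ \emph{fails} if $p_v>0$ and $v$ has more than $d$ outneighbours in $A_i$, or if $p_v<1$ and it has fewer than $(1-1/k)q'$. By Chernoff's bound $v$ fails with probability at most $2\exp(-q'/3k^2)\le n^{-2k}$. This event is determined by the choices for the outneighbours of $v$ in $B$, so it is mutually independent of all but at most $n(2n)^k$ of the other such events. By the local lemma there is an outcome in which no vertex fails. Then (a) and (b) hold for the vertices of $B$, which have no outneighbours in the blocks still to be processed. This proves the claim.

Let $U\deq A_1\cup\dots\cup A_k$. Each vertex of $H-U$ was active in $k-1$ rounds, so by (b) it has at least $q$ outneighbours in $U$. Hence $U$ is a reserve satisfying (i). By (a) we have $\chi(U)\le k(2d+1)\le3q$. For (iii), give each $A_i$ its own set of $(1+1/k)d+a$ colours and apply Lemma~\ref{l:list}. There are enough colours since $(k+1)d\le(1+\eps/2)q$.
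\end{proof}

For the rest of the paper we fix $k_0\deq k(1/10)$ and $r\deq100k_0$.

Let $T$ be a rooted oriented tree on $n$ vertices. A \emph{layering} of a set $F$ of non-root vertices is a partition $C_1,\dots,C_s$ of $F$ such that the vertices of each class $C_i$ have a common sign, and none of them has its parent in $C_1\cup\dots\cup C_i$. For example, the \emph{height layering} groups the vertices of $F$ by sign and by height in $T$, and lists the classes in order of increasing height. A \emph{reserve sequence} in $G$ for a layering is a sequence $U_1,\dots,U_s$ in which $U_i$ is obtained by applying Lemma~\ref{l:reserve} to $G-(U_1\cup\dots\cup U_{i-1})$, with the sign of $C_i$ and with $q=|C_i|+(\log n)^2$.

\begin{lemma}\label{l:extend}
Let $G$ be a subgraph of an oriented graph $D$, and let $U_1,\dots,U_s$ be a reserve sequence in $G$ for a layering of $F$. Let $T'\subseteq T''$ be rooted subtrees of $T$ with $F'\deq V(T'')\sm V(T')\subseteq F$. Suppose that $\phi$ embeds $T'$ in $D-(U_1\cup\dots\cup U_s)$ and maps every vertex of $T'$ with a child in $F'$ into $G$. Then $\phi$ extends to an embedding of $T''$ which maps $F'$ into $G$.
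\end{lemma}

\begin{proof}
Let $C_1,\dots,C_s$ be the layering and write $G_i\deq G-(U_1\cup\dots\cup U_{i-1})$. For $i=s,\dots,1$ in turn we embed the vertices of $C_i\cap F'$ in $G_i$. When we reach such a vertex, its parent has been embedded in $G_{i+1}$. So the image of the parent has either $n$ neighbours of the required sign in $G_i$, or $|C_i|$ of them in $U_i$. In both cases one is unused, since so far only vertices of $C_i$ have been placed in $U_i$.
\end{proof}

\begin{corollary}\label{c:linear}
Suppose that $1/n\ll\eps,1/w$. Let $T$ be a rooted oriented tree on $n$ vertices with height at most $n/(\log n)^3$, and let $T'$ be a rooted subtree of $T$. An oriented graph $G$ contains $T'$ if either
\begin{enumerate}[label=(\alph*)]
\item $\chi(G)>3|T'|+\eps n$, or
\item $\omega(G)\le w$ and $\chi(G)>|T'|+2\eps n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a reserve sequence for the height layering of the non-root vertices of $T'$. The values of $q$ sum to at most $|T'|+2n/\log n$, so by Lemma~\ref{l:reserve}(ii) or (iii) some vertex of $G$ lies in none of the reserves. Embed the root there and apply Lemma~\ref{l:extend}.
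\end{proof}

\subsection{Sharing colours between reserves}

Corollary~\ref{c:linear}(b) loses a small linear term. We now use double brooms to gain one instead.

\begin{lemma}\label{l:gain}
Suppose that $1/n\ll\alpha,1/w$. Let $T$ be a rooted oriented tree on $n$ vertices with height at most $n/(\log n)^3$, and let $T_0$ be a rooted subtree containing $t\ge\alpha n$ double brooms of $T$. Then every oriented graph $G$ with $\omega(G)\le w$ and $\chi(G)\ge|T_0|-t$ contains $T_0$.
\end{lemma}

\begin{proof}
Form $T_1$ from $T_0$ by deleting all vertices other than $z_0$ from each of the $t$ double brooms, so $|T_1|=|T_0|-(2r+3)t$. The reserves defined below are obtained from Lemma~\ref{l:reserve} with $\eps=1/10$.

Let $U^-$ be an $((r+1)t,-)$-reserve of $G$. Let $Z$ consist of the vertices of $U^-$ with fewer than $n$ outneighbours in $U^-$, let $Z'$ consist of the vertices of $U^-\sm Z$ with fewer than $n$ outneighbours in $U^-\sm Z$, and let $Y\deq U^-\sm(Z\cup Z')$. By Lemma~\ref{l:reserve}(i), both $G[Z]$ and $G[Z']$ have maximum degree less than $2n$, so $\chi(Z\cup Z')\le t$ by Theorem~\ref{t:johansson}.

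Partition $V(G)\sm U^-$ into sets $X^+$, $X^-$ and $X^0$ such that the vertices of $X^+$ have at least $t$ outneighbours in $Y$, those of $X^-$ have at least $t$ inneighbours in $Y$, and those of $X^0$ have fewer than $2t$ neighbours in $Y$. For $1\le i\le3$ let $E_i$ be the set of vertices $z_i$ of our double brooms, and let $E_4$ be the set of their $rt$ out-leaves. Take reserve sequences for the layering $E_2,E_1$ in $G[X^+]$, for $E_1$ in $G[X^-]$, and for $E_4,E_3,E_2,E_1$ in $G[X^0]$. Let $U^+$ be the reserve for $E_4$, and let $U$ be the union of $U^-$ and all seven of these reserves.

We can colour $Y\cup U^+$ with $1.1(r+1)t+2k_0t$ colours, by applying Lemma~\ref{l:reserve}(iii) first to $Y\subseteq U^-$ and then, with $a=2t$, to $U^+\subseteq X^0$. Each of the other six reserves needs at most $4t$ colours. Hence
\[
\chi(U)\le1.1(r+1)t+2k_0t+25t\le1.5rt.
\]
So $\chi(G-U)\ge|T_1|+rt/2$, and Corollary~\ref{c:linear}(b) gives an embedding $\phi$ of $T_1$ in $G-U$.

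We now apply Lemma~\ref{l:extend} three times. This embeds the whole of each double broom with $\phi(z_0)\in X^0$, embeds $z_1$ and $z_2$ in $X^+$ when $\phi(z_0)\in X^+$, and embeds $z_1$ in $X^-$ when $\phi(z_0)\in X^-$. No vertex of $U^-$ has yet been used. The next vertex of an unfinished double broom is $z_3$, of sign $+$, in the case of $X^+$, and $z_2$, of sign $-$, in the case of $X^-$. So we can greedily embed these at most $t$ vertices in $Y$. We then embed all $rt$ in-leaves, which is possible because $U^-$ is an $((r+1)t,-)$-reserve and the vertices $\phi(z_0)$ lie outside it. Every vertex of $Y$ has at least $n$ outneighbours in $U^-\sm Z$, so we can embed the remaining vertices $z_3$ in $U^-\sm Z$. Finally, every vertex of $U^-\sm Z$ has at least $n$ outneighbours, so we can embed the remaining out-leaves.
\end{proof}

\section{Hosts with no large tournament}\label{s:tiles}

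The goal of this section is the stability result, Lemma~\ref{l:stability}.

\subsection{Embedding limbs in transitive tournaments}

Let $G$ be an oriented graph, and let $Q\subseteq V(G)$ be a disjoint union of \emph{tiles}, each inducing a transitive tournament of order $2w$. Each tile consists of two \emph{cells} of size $w$, with all edges between them directed from the \emph{upper} cell to the \emph{lower} cell. We write $Q(d)$ for the set of vertices of $Q$ with at least $d$ neighbours in $Q$.

Suppose that $y\in Q$ is a $\sigma$-neighbour of $x\in V(G)$. Then $y$ has \emph{pattern} $(\sigma,\sigma')$ at $x$, where $\sigma'=+$ if $y$ is in an upper cell and $\sigma'=-$ otherwise. So the other cell of the tile of $y$ consists of $\sigma'$-neighbours of $y$. For $0\le i\le3$ we say that $x$ is \emph{$(i,d,u)$-good} if at least $40u$ vertices of $Q(d)$ have pattern $\pi_i$ at $x$. A vertex which is not $(i,d,u)$-good for any $i$ has fewer than $160u$ neighbours in $Q(d)$.

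\begin{lemma}\label{l:limbs}
Let $L_1,\dots,L_m$ be disjoint limbs, each of order at most $b$, in a rooted oriented tree $T$ on $n$ vertices. Suppose that $m\le u\le n$ and $w\ge50bn/u$. For each $p\le m$ let $0\le i_p\le3$ and $d_p\ge|L_1|+\dots+|L_p|+15u$. Form $T'$ from $T$ by deleting, from each $L_p$, the branch at $x_{i_p+1}$. Suppose that $\phi$ embeds $T'$ in $G$ using at most $u$ vertices of $Q$, and that for each limb $L_p$ the vertex $\phi(x_{i_p})$ is $(i_p,d_p,u)$-good. Then $\phi$ extends to an embedding of $T$.
\end{lemma}

\begin{proof}
A \emph{candidate} for $L_p$ is a vertex of $Q(d_p)$ with pattern $\pi_{i_p}$ at $\phi(x_{i_p})$. A \emph{gate} for $L_p$ is a set of $13$ unused candidates in a single tile. Assign disjoint gates to as many limbs as possible, one to each. A limb without a gate has at least $40u-u-13m\ge26u$ candidates which are unused and in no gate. At most $12$ of these lie in any one tile, so they meet more than $2u$ tiles. We can therefore greedily give each such limb an \emph{entrance}, meaning a candidate whose tile contains no used vertex, no gate and no other entrance. Call a vertex of $Q$ \emph{occupied} if it is used, lies in a gate or is an entrance. At this point at most $14u$ vertices are occupied.

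We next embed the limbs $L_p$ which have gates, in increasing order of $p$. Call a cell \emph{full} if it has fewer than $3b$ unoccupied vertices. Since at most $15n$ vertices are ever occupied, the full cells together contain at most $3b\cdot15n/(w-3b)\le u$ unoccupied vertices. Let $v$ be the seventh vertex of the gate of $L_p$ in the transitive order. At most $14u+|L_1|+\dots+|L_{p-1}|$ vertices are occupied and $v\in Q(d_p)$, so $v$ has more than $u$ unoccupied neighbours in $Q$. Hence for some $\sigma$ it has an unoccupied $\sigma$-neighbour $y$ in a cell which is not full. For some $\sigma'$ this cell contains a set $Y$ of $b$ unoccupied $\sigma'$-neighbours of $y$.

Choose $4\le\ell\le7$ with $\pi_\ell=(\sigma,\sigma')$. The path $x_{i_p+1}\dots x_\ell$ has at most seven vertices, so it embeds in the gate, which is transitive, with $x_\ell$ at $v$. Every vertex of the gate is a $\sigma_{i_p+1}$-neighbour of $\phi(x_{i_p})$, so this extends $\phi$. Now map $x_{\ell+1}$ to $y$, and embed the branch at $x_{\ell+2}$ in the transitive tournament $G[Y]$. This completes $L_p$, and leaves at least $2b$ unoccupied vertices in the cell of $y$.

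Finally, consider a limb $L_p$ with entrance $y$. The other cell of the tile of $y$ was initially unoccupied, so it still has at least $2b$ unoccupied vertices. These are $\sigma_{i_p+2}$-neighbours of $y$. We map $x_{i_p+1}$ to $y$ and embed the branch at $x_{i_p+2}$ in that cell. Distinct entrances lie in distinct tiles, so this can be done for all such limbs.
\end{proof}

\subsection{Joining the colourings}

\begin{lemma}\label{l:stability}
For all $0<\beta,\eta<1$ there exists $0<\kappa\le\eta/2$ with the following property. Suppose that $\eps\ll\beta,\eta$, that $\delta\ll1/h,\eps$, and that $1/n\ll1/b,\delta$. Let $T$ be a $\beta$-varied and $(\eps,h,\delta,b)$-divisible rooted oriented tree on $n$ vertices. If $G$ is an oriented graph with no copy of $T$ and $\omega(G)\le(1-\eta)n$, then $\chi(G)\le(1-\kappa)n$.
\end{lemma}

\begin{proof}
Let $\rho$ be given by Theorem~\ref{t:reed}, and put $\gamma\deq\rho\eta/2$ and $\kappa\deq\beta\gamma/10$. Fix a family of limbs as in Definition~\ref{d:trees}(ii); in this proof `limb' means a member of this family. Let $S$ be the rooted subtree formed by deleting all limbs, so $|S|\le\eps n$.

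Put $w\deq\lceil50b/\delta\rceil$. Let $Q$ be the union of a maximal family of disjoint transitive tournaments of order $2w$ in $G$, which we take as tiles, and let $W\deq V(G)\sm Q$. Every tournament of order $4^w$ contains a transitive tournament of order $2w$, so $\omega(G[W])\le4^w$.

\medskip\noindent\emph{Step 1: Colouring $Q$.}
Let $d^*\deq n+30\eps n$ and $Q^*\deq Q(d^*)$. For $0\le i\le3$ let $Q_i^*$ be the set of $(i,d^*,2\eps n)$-good vertices in $Q^*$, and let $S_i$ consist of $S$ and the vertices $x_1,\dots,x_i$ of every limb, so $|S_i|\le2\eps n$. By Lemma~\ref{l:limbs} with $u=2\eps n$, any copy of $S_i$ in $G[Q_i^*]$ would extend to a copy of $T$. So $\chi(Q_i^*)\le7\eps n$ by Corollary~\ref{c:linear}(a). Every other vertex of $Q^*$ has fewer than $320\eps n$ neighbours in $Q^*$. Therefore
\begin{equation}\label{e:high}
\chi(Q^*)\le350\eps n.
\end{equation}
The graph $G[Q\sm Q^*]$ has maximum degree less than $d^*$ and clique number at most $(1-\eta)n$. By Theorem~\ref{t:reed} it can be coloured with positive integers not exceeding $(1-\gamma)n$. Fix such a colouring in which the sum of the colours is least. The colour of each vertex then exceeds its degree by at most one. So, for every integer $d$,
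\begin{equation}\label{e:grundy}
\text{every vertex with colour greater than $d$ lies in $Q(d)$.}
\end{equation}

\noindent\emph{Step 2: Dividing the limbs.}
A double broom contains no limb, so each double broom of $T$ lies inside $S$ or inside a limb. Split the limbs into $\lceil4/\gamma\rceil\le5/\gamma$ groups, each of total order at most $\gamma n/4+b$. One of these groups forms, together with $S$, a rooted subtree $T_0$ containing at least $\beta\gamma n/5=2\kappa n$ double brooms. Note that $|T_0|\le\gamma n$.

Split the limbs outside $T_0$ into \emph{batches} $B_1,\dots,B_J$, where $J\le2/\eps$ and $B_j$ has total order $m_j\le\eps n$. Put
\[
d_j\deq m_1+\dots+m_j+\eps n\qquad\text{and}\qquad p_j\deq2\eps n+\sum_{i=1}^j\bigl((1+\eps)m_i+\eps^2n\bigr),
\]
so that $p_0=2\eps n$. Since $m_1+\dots+m_J=n-|T_0|$, we have
\begin{equation}\label{e:palettes}
p_{j-1}\ge d_j\qquad\text{and}\qquad(1-\gamma)n\le p_J\le n-|T_0|+5\eps n.
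\end{equation}

\noindent\emph{Step 3: Choosing and colouring the reserves.}
We define sets $W=W_0\supseteq W_1\supseteq\dots\supseteq W_J$, using Lemma~\ref{l:reserve} with $k=k(\eps)$. Given $W_{j-1}$, partition it into sets $X_{j,0},\dots,X_{j,3}$ and $Y_j$ such that the vertices of $X_{j,i}$ are $(i,d_j,\delta n)$-good, and those of $Y_j$ have fewer than $160\delta n$ neighbours in $Q(d_j)$. In $G[X_{j,i}]$ take a reserve sequence for the layering whose classes consist of the vertices $x_i$, the vertices $x_{i-1}$, and so on down to the vertices $x_1$, of the limbs in $B_j$. (For $i=0$ this sequence is empty.) In $G[Y_j]$ take a reserve sequence for the height layering of all vertices of the limbs in $B_j$. Form $W_j$ by deleting all of these reserves from $W_{j-1}$.

Call a reserve \emph{principal} if it was chosen in some $G[Y_j]$ for a class of height less than $h$. There are at most $2h$ principal reserves for $B_j$, and we colour them with colours from the interval $(p_{j-1},p_j]$. By~\eqref{e:grundy} and~\eqref{e:palettes}, each vertex of $Y_j$ has fewer than $160\delta n$ neighbours in $Q\sm Q^*$ with a colour in this interval. Moreover
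\[
(1+\eps)\bigl(m_j+2h(\log n)^2\bigr)+2h\cdot160k\delta n\le(1+\eps)m_j+\eps^2n=p_j-p_{j-1}.
\]
So we can give these reserves disjoint sets of colours from the interval and apply Lemma~\ref{l:reserve}(iii) to each, with $a=160\delta n$. Doing this for every $j$ extends the colouring of $Q\sm Q^*$ to all principal reserves, using at most $p_J$ colours in total.

Among the other reserves, at most $2bJ$ were chosen in the sets $Y_j$, for classes of total size at most $\eps n$. The remaining $6J$ were chosen in the sets $X_{j,i}$, each for a class of size at most $\delta n$. By Lemma~\ref{l:reserve}(ii), all these reserves can be coloured with $4\eps n$ new colours. Together with~\eqref{e:high} and~\eqref{e:palettes} this gives
\begin{equation}\label{e:rest}
\chi(G-W_J)\le n-|T_0|+359\eps n\le n-|T_0|+\kappa n.
\end{equation}

\noindent\emph{Step 4: Embedding $T$.}
Suppose for a contradiction that $\chi(G)>(1-\kappa)n$. Then $\chi(W_J)\ge|T_0|-2\kappa n$ by~\eqref{e:rest}, so Lemma~\ref{l:gain} gives an embedding $\phi$ of $T_0$ in $G[W_J]$.

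We treat the batches in the order $B_J,\dots,B_1$. When we reach $B_j$ all used vertices lie in $W_j$, so the reserves for $B_j$ are untouched. Apply Lemma~\ref{l:extend} in each of the five parts of $W_{j-1}$. For a limb of $B_j$ with $\phi(x_0)\in Y_j$, this embeds the whole limb in $Y_j$. For a limb with $\phi(x_0)\in X_{j,i}$, it embeds $x_1,\dots,x_i$ in $X_{j,i}$, so that $\phi(x_i)$ is $(i,d_j,\delta n)$-good. All used vertices now lie in $W_{j-1}$, and we proceed to the next batch.

At the end no vertex of $Q$ has been used. List the unfinished limbs in increasing order of batch. Since $d_j\ge m_1+\dots+m_j+15\delta n$, Lemma~\ref{l:limbs} applies with $u=\delta n$. It gives a copy of $T$ in $G$, a contradiction.
\end{proof}

\section{Hosts with a large tournament}\label{s:large}

Let $K$ be a tournament in an oriented graph $G$. A \emph{$K$-forest} is a forest in $G$ each of whose components has exactly one vertex in $K$, its \emph{root}, and at least one vertex outside $K$. Its \emph{excess} is the number of its vertices outside $K$.

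\begin{lemma}\label{l:large}
Suppose that $1/n\ll\eta\ll\beta\le1/20$, that $t\le\eta n$ and that $4\le\ell\le\log n$. Let $T$ be a $\beta$-varied rooted oriented tree on $n$ vertices which has at least $(\log n)^3$ branches of each type with at most $\ell+3$ vertices. Suppose that $G$ contains a tournament $K$ of order $n-t$ and a $K$-forest $F$ of excess $t$. If every component of $F$ has at most $\ell$ vertices, and at most $\log n$ components have more than four vertices, then $G$ contains $T$.
\end{lemma}

\begin{proof}
For each root $v$ of $F$ choose a sign $\sigma_v$ and a pair $B_v$ of vertices of $K$, such that $v$ is a $\sigma_v$-neighbour of both. Each $v$ has at least $n/3$ inneighbours or at least $n/3$ outneighbours in $K$, so we can make these pairs disjoint from each other and from the roots.

To the component $F_v$ with root $v$ we associate a type. It consists of a path $c_1c_2c_3c_4$ rooted at $c_1$, with signs $+,+,-,\sigma_v$, and a copy of $F_v$ whose root is $c_4$. Choose disjoint branches $R_v$ of $T$ with these types. This can be done greedily, since each vertex lies in at most one branch of any given type. Indeed, we first handle the components with more than four vertices, which uses fewer than $(\log n)^3$ vertices. For each other component there are at least $\beta n$ branches to choose from, whilst the branches $R_v$ have at most $5t$ vertices in total.

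Put $m\deq\lfloor\beta n/2\rfloor$. Choose $m$ further disjoint branches $P_1,\dots,P_m$, each an antidirected path on nine vertices whose root is an endvertex of sign $+$. Let $T'$ be formed from $T$ by deleting all the branches $R_v$ and $P_i$, so $n/2\le|T'|\le n-9m$.

Delete the roots of $F$ and the pairs $B_v$ from $K$ to obtain $K'$. By Lemma~\ref{l:reserve} there is a $(q,+)$-reserve $U$ of $K'$ with $q\deq2m+2t+6$ and $|U|=\chi(U)\le3q$. Since $|K'|\le n$, every vertex of $K'-U$ has at least $q$ outneighbours in $U$. Also $|K'-U|\ge n-4t-3q\ge n-7m$, so Theorem~\ref{t:approx} gives an embedding of $T'$ in $K'-U$. To each deleted branch we now assign a set of outneighbours in $U$ of the image of the parent of its root. We assign eight vertices to $P_m$ and two to every other branch. By the choice of $q$ these sets can be taken to be disjoint.

Consider a branch $R_v$. Map its copy of $F_v$ onto $F_v$. Write $a\to a'$ for the edge inside its assigned pair and $b\to b'$ for the edge inside $B_v$. We need a path $c_1\to c_2\leftarrow c_3$ with $c_1\in\{a,a'\}$ and $c_3\in\{b,b'\}$. If $b'\to a'$ we use $a\to a'\leftarrow b'$, and otherwise we use $a'\to b'\leftarrow b$. This embeds all the branches $R_v$ and covers all $t$ vertices of $F$ outside $K$, so exactly $9m$ vertices of $K$ remain unused.

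We embed $P_1,\dots,P_m$ in order. When $i\ge2$ of these paths remain there are $9i$ unused vertices in $K$, of which $2i+6$ are assigned to the remaining paths. So we can add eight unassigned vertices to the pair assigned to the next path, and embed that path by Theorem~\ref{t:paths}(a). The tenth vertex remains unused and is regarded as unassigned. Finally nine vertices remain, and by Theorem~\ref{t:paths}(b) they span a copy of $P_m$. Eight of them are assigned to $P_m$, so one end of this copy is an assigned vertex. Since $P_m$ has an automorphism exchanging its ends, we may take that end as the image of its root. This completes the embedding.
\end{proof}

\section{Proofs of main theorems}\label{s:proofs}

\subsection{Most oriented trees are varied and divisible}

Let $T$ be a uniformly random oriented tree with vertex set $\{1,\dots,n\}$, rooted at $n$. Moon~\cite{Moon} proved that asymptotically almost surely $\Delta(T)=(1+\littleo(1))\log n/\log\log n$. By a theorem of R\'enyi and Szekeres~\cite{RS}, asymptotically almost surely the height of $T$ is at most $n^{2/3}$. The remaining properties are standard facts about the fringe of a random tree (see Aldous~\cite{Aldous}), and we include short proofs.

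\begin{lemma}\label{l:random}
There is an absolute constant $0<\beta\le1/20$ for which the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each fixed $\zeta>0$, asymptotically almost surely $T$ is $\beta$-varied and has at least $(\log n)^3$ branches of each type with at most $(1-\zeta)\log n/\log\log n$ vertices.
\item For all $\eps,\theta>0$ there exists $h$ such that for every $\delta>0$ there exists $b$ such that, for all large $n$, the tree $T$ is $(\eps,h,\delta,b)$-divisible with probability at least $1-\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a type with $k\le\log n$ vertices and $\aut(B)$ automorphisms. Put $\lambda(B)\deq(2\ee)^{-k}/\aut(B)$, and let $X_B$ count the branches of $T$ of type $B$. Cayley's formula gives
\begin{align*}
\mathbb EX_B&=\frac{(n-1)_k}{\aut(B)}\cdot\frac{(n-k)^{n-k-1}}{2^kn^{n-2}}=\bigl(1+O(k^2/n)\bigr)\lambda(B)n,\\
\mathbb EX_B(X_B-1)&=\frac{(n-1)_{2k}}{\aut(B)^2}\cdot\frac{(n-2k)^{n-2k}}{4^kn^{n-2}}=\bigl(1+O(k^2/n)\bigr)\lambda(B)^2n^2,
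\end{align*}
where $(x)_k$ is the falling factorial. By Chebyshev's inequality, the probability that $X_B<\lambda(B)n/2$ is $O\bigl(1/(\lambda(B)n)+k^2/n\bigr)$. If $k\le(1-\zeta)\log n/\log\log n$ then $\aut(B)\le k!\le n^{1-\zeta}$, so $\lambda(B)n\ge n^{\zeta-\littleo(1)}$. There are at most $8^k=n^{\littleo(1)}$ types with $k$ vertices. A union bound now proves (a), where $\beta$ is half the least value of $\lambda$ on types with at most $2r+4$ vertices.

For (b), note that $\lambda$ is the distribution of a Poisson Galton--Watson tree of mean one with independent uniformly random signs. This tree is almost surely finite, so $\lambda$ is a probability distribution on types. Let $v_0$ be a uniformly random vertex of $T$, and let $v_{i+1}$ be the parent of $v_i$. Let $A_0$ be the branch at $v_0$, and for $i\ge1$ let $A_i$ be the branch at $v_i$ with the branch at $v_{i-1}$ removed. Given types $B_0,\dots,B_s$, form a type $B$ by making the root of each $B_{i-1}$ a child of the root of $B_i$. By the orbit--stabiliser theorem, each branch of type $B$ accounts for $\aut(B)/\prod_i\aut(B_i)$ choices of $v_0$ for which $A_0,\dots,A_s$ have the given types. So this event has probability tending to $\prod_i\lambda(B_i)$. In other words, for fixed $s$ the types of $A_0,\dots,A_s$ converge in distribution to independent samples from $\lambda$.

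We can therefore choose $h$ so that $v_0$ has height at least $h$ with probability at most $\eps\theta/2$ for large $n$. Next, the branch at $v_{i+8}$ is a limb if $A_{i+1},\dots,A_{i+8}$ are single vertices and $v_{i+8},\dots,v_i$ have signs $\sigma_1,\dots,\sigma_9$. In the limit this has probability $\ee^{-8}2^{-9}$, independently for values of $i$ which are at least nine apart. Use many such values $i\ge1/\delta$, and then take $b$ large. With probability at least $1-\eps\theta/2$ the vertex $v_0$ then lies in a limb whose order is between $1/\delta$ and $b$. The maximal limbs with order in this range are disjoint, so there are at most $\delta n$ of them. Two applications of Markov's inequality complete the proof.
\end{proof}

\subsection{Completing the proofs}

Let $\beta$ be given by Lemma~\ref{l:random}. Fix $0<\eta\le1/10$ small enough for Lemma~\ref{l:large}, and let $\kappa$ and $\eps$ be as in Lemma~\ref{l:stability}. These are absolute constants. Put $t\deq\lfloor\eta n\rfloor$. Given $\theta>0$, choose $h$ by Lemma~\ref{l:random}(b), then $\delta\ll1/h,\eps$, and then $b$. By Lemmas~\ref{l:random} and~\ref{l:stability}, the following holds with probability at least $1-\theta-\littleo(1)$.
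\[
(\dagger)\quad\parbox{.8\textwidth}{Every oriented graph with chromatic number greater than $(1-\kappa)n$ and no copy of $T$ contains a tournament of order $n-t$.}
\]
As $\theta$ was arbitrary, $(\dagger)$ holds asymptotically almost surely. From now on we assume that $T$ satisfies $(\dagger)$ and is $\beta$-varied.

Suppose that $0\le s<\kappa n$, and that $H$ is an $(n-s)$-critical oriented graph with no copy of $T$. By $(\dagger)$ it contains a tournament $K$ of order $n-t$. Every vertex of $K$ has degree at least $n-s-1$, and so has at least $t-s$ neighbours outside $K$. Choosing edges greedily, we find that
\[
(\ddagger)\quad\parbox{.8\textwidth}{$H$ contains a matching $M$ of $t-s$ edges between $K$ and $H-K$.}
\]

\begin{proof}[Proof of Theorem~\ref{t:main}]
A counterexample contains an $n$-critical oriented graph $H$ with no copy of $T$. By $(\ddagger)$ with $s=0$, the matching $M$ is a $K$-forest of excess $t$. So $H$ contains $T$ by Lemma~\ref{l:large} with $\ell=4$, a contradiction.
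\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:clique}]
Let $c\deq\kappa/2$, so $c\le1/4$. Suppose that $D$ has no copy of $T$, and write $\chi(D)=n-s$. We have just shown that $s\ge1$. If $s\ge\kappa n$ then $\chi(D)\le(1-c)(n-1)$, so assume that $s<\kappa n$. Let $H$ be an $(n-s)$-critical subgraph of $D$, take $K$ and $M$ as in $(\ddagger)$, and put $X\deq V(K)\cup V(M)$, so $|X|=n-s$.

Let $M'$ be a maximal matching between $X$ and $V(H)\sm X$. Adding any $s$ edges of $M'$ to $M$ would give a $K$-forest of excess $t$ whose components have at most four vertices, contrary to Lemma~\ref{l:large}. So $M'$ has at most $s-1$ edges. Put $C\deq V(M')$ and $X'\deq X\sm C$. Then $|X'|\ge n-2s+1$ and $|X'|+|C|\le n-1$. By the maximality of $M'$, all neighbours in $H$ of vertices of $X'$ lie in $X'\cup C$.

By criticality we can colour $H-X'$ with $n-s-1$ colours. At least $n-s-1-|C|\ge|X'|-s$ of these colours do not appear on $C$. If $X'$ contained $s$ disjoint pairs of non-adjacent vertices, then we could colour $X'$ with those colours, contradicting $\chi(H)=n-s$. So a maximal family of such pairs has at most $s-1$ members, and deleting them from $X'$ leaves a tournament. Hence $\omega(D)\ge n-1-4(s-1)$, and since $\omega(D)\le n-1$ we obtain
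\[
\chi(D)=n-1-(s-1)\le n-1-\tfrac14\bigl(n-1-\omega(D)\bigr)\le(1-c)(n-1)+c\,\omega(D).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:connected}]
Put $s\deq\lfloor(1-\zeta)\log n/\log\log n\rfloor$. By Lemma~\ref{l:random}(a), with $\zeta/2$ in place of $\zeta$, we may assume that $T$ has at least $(\log n)^3$ branches of each type with at most $s+5$ vertices. Suppose that $D$ is connected, has at least $n$ vertices and chromatic number at least $n-s$, and has no copy of $T$. Apply $(\ddagger)$ to an $(n-s)$-critical subgraph to obtain $K$ and $M$. We enlarge $M$ by $s$ edges, one at a time, each joining a vertex of $K$ or of the current forest to a new vertex. This is possible because $D$ is connected and has at least $n$ vertices. The result is a $K$-forest of excess $t$ whose components have at most $s+2$ vertices, and all but at most $s$ of which are single edges. Lemma~\ref{l:large} with $\ell=s+2$ gives a copy of $T$, a contradiction.

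For the second statement put $s'\deq\lfloor(1+\zeta)\log n/\log\log n\rfloor$, and attach $s'$ leaves to one vertex of a tournament of order $n-s'$. The resulting digraph is connected, and has $n$ vertices and chromatic number $n-s'$. Each of its spanning trees has a vertex of degree at least $s'$, whereas by Moon's theorem $\Delta(T)<s'$ asymptotically almost surely.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

The proofs of Theorems~\ref{t:main} and~\ref{t:clique} use randomness only through Lemma~\ref{l:random}. Their conclusions hold for every large tree which is varied and divisible with parameters as in Lemma~\ref{l:stability}, with $c$ depending on $\beta$. We have made no attempt to optimise $c$. It cannot exceed $1/2$, because there are graphs on $n-1$ vertices with independence number two and clique number $\littleo(n)$. By analogy with Reed's conjecture~\cite{Reed} we ask whether this example is essentially the worst.

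\begin{question}
Is it true that, for almost all oriented trees $T$ on $n$ vertices, every digraph $D$ with no copy of $T$ satisfies $\chi(D)\le(n+\omega(D))/2+\littleo(n)$? If $\omega(D)$ is bounded, must $\chi(D)=\littleo(n)$?
\end{question}

Mycroft and Naia~\cite{MN} showed that all large trees of polylogarithmic maximum degree which are `nice', meaning that they have linearly many pendant stars of two specified kinds, are unavoidable. Our conditions are more restrictive. In particular they exclude trees of linear height, for which the cost of $(\log n)^2$ colours per layer in Section~\ref{s:reserves} is too large. Naia's conjecture predicts a positive answer to the following question.

\begin{question}
Is every large nice oriented tree on $n$ vertices with polylogarithmic maximum degree contained in every digraph of chromatic number $n$?
\end{question}

\end{document}
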